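\documentclass[oneside]{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{frontmatter}

\title{Geometry of Sums of $q$-Gaussian Vectors with Distinct Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when all linear combinations of two independent $q$-Gaussian vectors are random linear images of a third one. The dimension, the two scale matrices and the three nonextensivity indices are arbitrary. For power-law tails, the answer depends on how an ellipsoid can touch a sum of ellipsoids. In the plane, two degrees of freedom suffice for any number of Cauchy summands. We also find all spherical laws that are stable in this matrix sense.
\end{abstract}
\end{frontmatter}

\section{Introduction}

In nonextensive statistical physics, the $q$-Gaussian distributions take the place of the normal law \cite{Tsallis}. They have bounded support when $q<1$, and they are Student distributions when $q>1$. A sum of independent $q$-Gaussians is in general not $q$-Gaussian, but a weaker form of stability survives. Vignat and Plastino \cite{VP} proved that if $X_1,X_2,X$ are independent $q$-Gaussian vectors in $\mathbb{R}^n$, with the same index $0<q<1$ and the same covariance matrix, then
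\begin{equation}
a_1X_1+a_2X_2\sim\sqrt{a_1^2+a_2^2+2\lambda a_1a_2}\;X .\label{eq:VP}
\end{equation}
Here $\sim$ means equality in law, and $\lambda$ is an independent random variable in $[-1,1]$. They left open the case of distinct covariance matrices.

The factor in (\ref{eq:VP}) defines Kingman's convolution \cite{Kingman}, the prototype of the theory of weakly stable laws \cite{MOU,BJMR}. That theory uses scalar factors, whereas distinct covariances call for a random matrix. R\"osler's product formula on matrix cones \cite{Rosler}, restricted to rank one arguments, supplies such a matrix when $p=n+2+\frac{2}{1-q}$ is an integer or is at least $2n-1$.

For $q>1$, Ruben \cite{Ruben} wrote a sum of Student variables with $\nu_1$ and $\nu_2$ degrees of freedom as a scale mixture of Student variables with $\nu_1+\nu_2$ degrees of freedom; see also \cite[Remark 2]{BV2}. When $\nu_1$ and $\nu_2$ are odd integers, a theorem of Berg and Vignat \cite{BV1} lowers this number to $\nu_1+\nu_2-1$. The case $\nu_1=\nu_2<1$ corresponds to Vol'kovich's convolution (see \cite{BJMR} and the references there).

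These results leave open which index can be kept in general. Our main result, Theorem \ref{thm:main}, gives a necessary and sufficient condition for all indices and all scale matrices. For $q\le1$, distinct covariances cost nothing. For real $\nu_1,\nu_2\ge1$, the exact threshold is $\nu_1+\nu_2-1$ if the scale matrices are proportional, and $\nu_1+\nu_2$ if they are not. We then show that, for Cauchy vectors in the plane, this loss does not accumulate over many summands (Theorem \ref{thm:plane}). Finally, we characterize the spherical laws for which there is no loss at all (Theorem \ref{thm:rigid}).

\section{Definitions and notations}

\begin{defn}
For $q<1+\frac2n$, the standard $q$-Gaussian vector $Y_q\in\mathbb{R}^n$ has a density proportional to
\[
(1-|x|^2)_+^{\frac1{1-q}}\ \ (q<1),\qquad e^{-|x|^2/2}\ \ (q=1),\qquad (1+|x|^2)^{-\frac1{q-1}}\ \ (q>1).
\]
For $\Sigma$ positive definite, $\Sigma^{1/2}Y_q$ is the $q$-Gaussian vector with scale matrix $\Sigma$. Its covariance matrix, when finite, is a multiple of $\Sigma$.
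\end{defn}

We use the parameters
\[
p=n+2+\frac{2}{1-q}\quad(q<1),\qquad \nu=\frac{2}{q-1}-n\quad(q>1),
\]
and write $Y_q=B_p$ or $Y_q=T_\nu$ accordingly. The density $c(1-|x|^2)_+^{(p-n)/2-1}$ defines $B_p$ for every $p>n$, and we let $B_n$ be uniform on the unit sphere. The vector $T_\nu$ is Student with $\nu$ degrees of freedom, and $T_1$ is Cauchy.

Let $\gamma_\mu$ and $\beta_{\mu,\mu'}$ denote Gamma and Beta variables. Factors in a product of random quantities are independent unless stated otherwise. The characteristic functions of $B_p$ and $T_\nu$ are $\Lambda_p(|u|)$ and $k_\nu(|u|)$, where
\[
\Lambda_p(t)=\sum_{j\ge0}\frac{(-t^2/4)^j}{j!\,(p/2)_j},\qquad
k_\nu(t)=E\,e^{-t^2/(4\gamma_{\nu/2})}=\frac{2^{1-\nu/2}}{\Gamma(\nu/2)}\,t^{\nu/2}K_{\nu/2}(t).
\]
In particular $k_1(t)=e^{-t}$. The function $k_\nu$ is positive and decreasing. The asymptotics of the Macdonald function $K_{\nu/2}$ give, for some positive constants,
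\begin{equation}
c_\nu(1+t)^{\frac{\nu-1}2}e^{-t}\le k_\nu(t)\le C_\nu(1+t)^{\frac{\nu-1}2}e^{-t},\qquad t\ge0.\label{eq:kbound}
\end{equation}

\begin{defn}
A vector $X$ is spherical if its law is invariant under orthogonal maps. We denote by $\mathcal{M}(X)$ the set of laws of the vectors $RX$, where $R$ is a random $n\times n$ matrix independent of $X$. We write $Z\in\mathcal{M}(X)$ when the law of $Z$ is in this set.
\end{defn}

If $X$ has characteristic function $\varphi(|u|)$, then $Z\in\mathcal{M}(X)$ means that
\begin{equation}
E\,e^{iu^TZ}=E\,\varphi\big(\sqrt{u^TQu}\big),\qquad u\in\mathbb{R}^n,\label{eq:Q}
\end{equation}
for some random positive semidefinite matrix $Q=RR^T$. We need three elementary facts.

\begin{prop}\label{prop:basic}
Let $X$ be spherical with $P(X\ne0)>0$, and let $\xi$ be its first coordinate.
\begin{enumerate}
\item[(i)] If $\rho\ge0$ and $|\xi|\sim\rho|\xi|$, then $\rho=1$ almost surely.
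\item[(ii)] $\mathcal{M}(X)$ is closed under linear maps, weak limits and mixtures.
\item[(iii)] $Y_q\in\mathcal{M}(Y_{q'})$ if and only if $q'\le q$. In that case $R$ can be taken scalar.
\end{enumerate}
\end{prop}

\begin{pf}
(i) Comparing the atoms at $0$ gives $\rho>0$. Condition on $\xi\ne0$. The characteristic function of $\log|\xi|$ does not vanish near the origin, so that of $\log\rho$ equals $1$ there. Hence $\rho=1$.

(ii) Convexity and closure under linear maps are clear. Suppose that $R_jX$ converges in law, and choose $\delta>0$ with $P(|\xi|>\delta)>0$. For each $u$,
\[
P(|\xi|>\delta)\,P(|R_j^Tu|>s/\delta)\le P(|u^TR_jX|>s).
\]
So $(R_j)$ is tight, and any subsequential limit $R$ represents the limit law. Finally, by the law of large numbers, a mixture is a weak limit of finite convex combinations.

(iii) The series for $\Lambda_p$ and the Beta--Gamma algebra give, for $p'<p$ and $\nu<\nu'$,
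\begin{equation}
\begin{aligned}
B_p&\sim\beta_{p'/2,(p-p')/2}^{1/2}\,B_{p'},& Y_1&\sim(2\gamma_{p/2})^{1/2}B_p,\\
T_\nu&\sim\beta_{\nu/2,(\nu'-\nu)/2}^{-1/2}\,T_{\nu'},\qquad& T_\nu&\sim(2\gamma_{\nu/2})^{-1/2}Y_1 .
\end{aligned}\label{eq:order}
\end{equation}
Thus for $q'<q$ we have $Y_q\sim\rho Y_{q'}$ with $\rho$ non-constant. If also $Y_{q'}\sim RY_q$, then (i) gives $\rho\,|R^Tu|=1$ for a fixed unit vector $u$. This is impossible, because the two factors are independent.
\end{pf}

\section{A geometric approach}

We begin with two independent copies $X_1,X_2$ of $B_p$ and two $n\times n$ matrices $A_1,A_2$. Formula (\ref{eq:VP}) rests on Gegenbauer's identity \cite[p.~367]{Watson},
\begin{equation}
\Lambda_p(a)\Lambda_p(b)=E\,\Lambda_p\big(\sqrt{a^2+b^2+2\lambda ab}\big),\label{eq:Geg}
\end{equation}
in which $\lambda$ is distributed as one coordinate of $B_p$. It describes a triangle with sides $a,b$ and a random angle. In the direction $u$, the sides are now $a=|A_1^Tu|$ and $b=|A_2^Tu|$. We must choose the angles, for all $u$ at once, so that the squared third side is a quadratic form in $u$.

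Let $O$ be uniformly distributed on the orthogonal group, let $r\sim|B_p|$, and set $M=rO$. For fixed $x,y\in\mathbb{R}^n$ we have $My\sim|y|B_p$, and therefore $x^TMy\sim\lambda|x||y|$. Define
\begin{equation}
Q=(A_1+A_2M^T)(A_1+A_2M^T)^T+(1-r^2)A_2A_2^T.\label{eq:matrixlaw}
\end{equation}
This matrix is positive semidefinite because $r\le1$. With $x=A_1^Tu$ and $y=A_2^Tu$,
\[
u^TQu=|x|^2+|y|^2+2x^TMy\sim a^2+b^2+2\lambda ab .
\]
By (\ref{eq:Geg}), the sum $A_1X_1+A_2X_2$ satisfies (\ref{eq:Q}). We have proved the following.

\begin{thm}\label{thm:compact}
Let $p\ge n$ be real, and let $X_1,X_2,X$ be independent copies of $B_p$. For all matrices $A_1,A_2$,
\[
A_1X_1+A_2X_2\sim Q^{1/2}X,
\]
where $Q$ is given by (\ref{eq:matrixlaw}) and is independent of $X$.
\end{thm}

We add two comments.
\begin{itemize}
\item The choice $A_i=a_i\Sigma_i^{1/2}$ settles the case left open in \cite{VP}, for every $q<1$ and every $n$. This includes the non-integer values $p<2n-1$, which are not covered by \cite{Rosler}.
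\item If $A_1A_1^T\ne A_2A_2^T$, then $X$ cannot be replaced by $B_{p'}$ with $p'>p$. Indeed, take $u$ with $a\ne b$. By (\ref{eq:order}) and a comparison of moments, the bounded variable $a^2+b^2+2\lambda ab\ge(a-b)^2$ would have an independent Beta factor. But it would then take arbitrarily small values. For scalar weights and integer $p,p'$, this is in \cite{GMO}.
\end{itemize}

\section{Generalization}

We now allow distinct indices, including those with power-law tails. When $q_i>1$, we write $\nu_i$ for the corresponding number of degrees of freedom.

\begin{thm}\label{thm:main}
Let $X_1,X_2\in\mathbb{R}^n$ be independent, with $X_i$ a $q_i$-Gaussian vector of scale matrix $\Sigma_i$. If $\min(q_1,q_2)\le1$, set $q^*=\min(q_1,q_2)$. Otherwise set $q^*=1+\frac{2}{n+\nu^*}$, where
\[
\nu^*=\begin{cases}
\max(\nu_1+\nu_2-1,\ \nu_1,\ \nu_2)&\text{if $\Sigma_1,\Sigma_2$ are proportional,}\\
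\nu_1+\nu_2&\text{if they are not.}
\end{cases}
\]
Then
\[
a_1X_1+a_2X_2\in\mathcal{M}(Y_q)\ \text{ for all real }a_1,a_2\quad\Longleftrightarrow\quad q\le q^*.
\]
Moreover, suppose that $q_1,q_2>1$, and that either $\nu_1,\nu_2\ge1$ or the matrices are not proportional. Then for $q>q^*$ the representation fails for every pair with $a_1a_2\ne0$.
\end{thm}

The proof uses three lemmas. The first saves one degree of freedom over Ruben's representation. Its change of variables is the two-root transformation known from the inverse Gaussian law \cite{MSH}, which we combine with a convexity argument.

\begin{lem}\label{lem:merge}
Let $\nu_1,\nu_2\ge1$ and $a,b>0$. There is a random variable $\rho>0$ such that
\[
k_{\nu_1}(at)\,k_{\nu_2}(bt)=E\,k_{\nu_1+\nu_2-1}(\rho t),\qquad t\ge0 .
\]
\end{lem}

\begin{pf}
By scaling, assume $a+b=1$. Put $\mu=(\nu_1+\nu_2-1)/2$, and take independent $V_1=a^2/\gamma_{\nu_1/2}$ and $V_2=b^2/\gamma_{\nu_2/2}$. The left side is $E\,e^{-t^2(V_1+V_2)/4}$. So it suffices to show that $w=1/(V_1+V_2)$ is distributed as $\gamma_\mu/\rho^2$.

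Let $\tau=V_1/(V_1+V_2)$. The joint density of $(w,\tau)$ is proportional to
\[
w^{\mu-\frac12}\,\frac{F(\tau)}{(\tau(1-\tau))^{3/2}}\,\exp\Big(-w\Big(\frac{a^2}{\tau}+\frac{b^2}{1-\tau}\Big)\Big),
\]
where
\[
F(\tau)=\tau^{-\frac{\nu_1-1}2}(1-\tau)^{-\frac{\nu_2-1}2}.
\]
Since $\nu_1,\nu_2\ge1$, the function $F$ is log-convex, hence convex. Set
\[
\sigma=\tau-a,\qquad z=\frac{\sigma}{\sqrt{\tau(1-\tau)}},\qquad L=b\tau+a(1-\tau)=2ab+(b-a)\sigma .
\]
Direct computation gives
\[
\frac{a^2}{\tau}+\frac{b^2}{1-\tau}=1+z^2,\qquad \frac{dz}{d\tau}=\frac{L}{2(\tau(1-\tau))^{3/2}}.
\]
So $\tau\mapsto z$ is an increasing bijection from $(0,1)$ onto $\mathbb{R}$. For $z>0$, let $\tau_\pm,\sigma_\pm,L_\pm$ be the values that correspond to $\pm z$. The density of $w$ is then proportional to
\begin{equation}
w^{\mu-\frac12}e^{-w}\int_0^\infty H(z)e^{-wz^2}dz,\qquad H(z)=\frac{ab}{L_+}F(\tau_+)+\frac{ab}{L_-}F(\tau_-).\label{eq:H}
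\end{equation}

We claim that $H$ is nondecreasing. The numbers $1/\sigma_\pm$ are the two roots $y$ of $ab\,y^2+(b-a)y-1=z^{-2}$, so their sum is $-(b-a)/(ab)$. This gives $L_+/\sigma_++L_-/\sigma_-=0$, and hence
\[
\frac{\sigma_+}{L_+}+\frac{\sigma_-}{L_-}=0,\qquad \frac{ab}{L_+}+\frac{ab}{L_-}=1 .
\]
The second relation follows from the first by summing $1=2ab/L_\pm+(b-a)\sigma_\pm/L_\pm$. The weights in $H$ therefore form a probability on $\{\tau_-,\tau_+\}$ with mean $a$. In other words, $H(z)$ is the height at $a$ of the chord of $F$ over $[\tau_-,\tau_+]$. These intervals grow with $z$ and $F$ is convex, which proves the claim.

Hence $H(z)=\eta([0,z])$ for a positive measure $\eta$. Craig's formula \cite{Craig} reads
\[
\int_s^\infty e^{-wz^2}dz=\frac1{\sqrt{\pi w}}\int_0^{\pi/2}e^{-ws^2/\sin^2\theta}d\theta,\qquad s\ge0 .
\]
By Tonelli's theorem, the density (\ref{eq:H}) is proportional to
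\[
\int_{[0,\infty)}\int_0^{\pi/2}w^{\mu-1}e^{-w(1+s^2/\sin^2\theta)}\,d\theta\,\eta(ds).
\]
This is a positive mixture of the densities of $\gamma_\mu/\rho^2$, with $\rho^2=1+s^2/\sin^2\theta$. Integration in $w$ shows that the mixing measure is a probability.
\end{pf}

The second lemma covers the Vol'kovich range. It is not new, and we derive it only for completeness.

\begin{lem}\label{lem:volk}
Let $0<\nu<1$, and let $\lambda$ have density proportional to $(\lambda^2-1)^{-(\nu+1)/2}$ on $(1,\infty)$. For $a,b>0$,
\[
k_\nu(a)k_\nu(b)=E\,k_\nu\big(\sqrt{a^2+b^2+2\lambda ab}\big).
\]
\end{lem}

\begin{pf}
Put $\mu=\nu/2$. By \cite[\S13.71 and \S6.15]{Watson},
\begin{align*}
K_\mu(a)K_\mu(b)&=\frac12\int_0^\infty e^{-\frac v2-\frac{a^2+b^2}{2v}}K_\mu\Big(\frac{ab}v\Big)\frac{dv}v,\\
K_\mu(z)=K_{-\mu}(z)&=c\,z^{-\mu}\int_1^\infty e^{-z\lambda}(\lambda^2-1)^{-\mu-\frac12}d\lambda .
\end{align*}
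Insert the second formula in the first and use $\int_0^\infty v^{\mu-1}e^{-v/2-r^2/(2v)}dv=2r^\mu K_\mu(r)$. This gives the identity up to a constant factor. Letting $a,b\to0$ shows that the factor is $1$.
\end{pf}

The third lemma gives the lower bounds, for any number of summands.

\begin{lem}\label{lem:lower}
Let $X_i\sim\Sigma_i^{1/2}T_{\nu_i}$, $1\le i\le N$, be independent, and suppose that $\sum_iX_i\in\mathcal{M}(T_\nu)$. Then $\nu\ge1+\sum_i(\nu_i-1)$. If the $\Sigma_i$ are not all proportional, then
\[
\nu\ge2+\sum_i(\nu_i-1).
\]
\end{lem}

\begin{pf}
Write $|u|_i=\sqrt{u^T\Sigma_iu}$, $h(u)=\sum_i|u|_i$ and $\rho(u)=\sqrt{u^TQu}$. The hypothesis is
\begin{equation}
\prod_ik_{\nu_i}(t|u|_i)=E\,k_\nu(t\rho(u)),\qquad t\ge0,\ u\in\mathbb{R}^n.\label{eq:hyp}
\end{equation}

\emph{Step 1: behavior for large $t$.}
Fix $u\ne0$ and $0<\varepsilon<h(u)$. The right side of (\ref{eq:hyp}) is at least
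\[
P\big(\rho(u)\le h(u)-\varepsilon\big)\,k_\nu\big(t(h(u)-\varepsilon)\big).
\]
Letting $t\to\infty$ and using (\ref{eq:kbound}), we see that this probability is zero. By continuity in $u$, almost surely $\rho\ge h$ on all of $\mathbb{R}^n$.

Now let $t\ge1$, and let $u$ range over a compact set that avoids $0$. We have
\[
1+th\le1+t\rho\le(1+th)\big(1+t(\rho-h)\big).
\]
So (\ref{eq:kbound}) gives $k_\nu(t\rho)\le C\,t^{(\nu-1)/2}e^{-th}e^{-t(\rho-h)/2}$. Here and below, constants depend neither on $t$, nor on $u$, nor on $Q$. Then (\ref{eq:hyp}) yields
\begin{equation}
t^{\frac12\sum_i(\nu_i-1)}\le C\,t^{\frac{\nu-1}2}\,E\,e^{-t(\rho(u)-h(u))/2}.\label{eq:edge}
\end{equation}
The expectation is at most $1$, so the first bound follows as $t\to\infty$.

\emph{Step 2: $h^2$ is not quadratic.}
Assume that $\Sigma_1$ and $\Sigma_2$ are not proportional. Choose $u_0,u_1$ at which $|u|_1/|u|_2$ takes different values, and restrict all functions to the line $u=u_0+su_1$. Each $P_i(s)=|u|_i^2$ is a quadratic polynomial with two non-real conjugate zeros. Two such polynomials share a zero only if they are proportional, and $P_1,P_2$ are not.

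Write $h=h_1+h_2$, where $h_1$ collects the terms with $P_i$ proportional to $P_1$. Both parts are positive. Analytic continuation around one zero of $P_1$ changes the sign of $h_1$ and preserves $h_2$. If $g=h^2$ were a polynomial, we would get $(h_1+h_2)^2=(h_2-h_1)^2$, which is false. So there are $s_0$ and $c,\delta>0$ such that
\[
|g'''|\ge c\quad\text{on }J=[s_0-2\delta,s_0+2\delta].
\]

\emph{Step 3: contact sets are small.}
Let $I=[s_0-\delta,s_0+\delta]$. Fix a realization with $\rho\ge h$, and put $D=\rho^2-g$. Then $D\ge0$, and $D'''=-g'''$ because $\rho^2$ is quadratic in $s$.

Suppose that the closed set $\{s\in I:D(s)\le\varepsilon\}$ has Lebesgue measure $2d>0$. It contains points $s_1<s_2<s_3$ with gaps at least $d$. Let $\ell$ be the polynomial of degree at most two that interpolates $D$ at these points. Lagrange's formula gives $|\ell|\le27\varepsilon\delta^2/d^2$ on $J$. For each $s\in J$ there is $\zeta\in J$ with
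\[
D(s)=\ell(s)+\tfrac16D'''(\zeta)(s-s_1)(s-s_2)(s-s_3).
\]
At the two endpoints of $J$, the cubic product has opposite signs and modulus at least $\delta^3$. The sign of $D'''$ is constant on $J$. So at one of the endpoints
\[
0\le D\le\frac{27\varepsilon\delta^2}{d^2}-\frac{c\delta^3}{6},
\]
which gives $d\le C\sqrt\varepsilon$.

On $I$, the inequality $\rho-h\le\varepsilon\le1$ implies $D\le C\varepsilon$. Hence $\{s\in I:\rho-h\le\varepsilon\}$ has measure at most $C\sqrt\varepsilon$; for $\varepsilon>1$ this bound is trivial. Consequently
\[
\int_Ie^{-t(\rho-h)/2}ds\le C\int_0^\infty\frac t2\,e^{-t\varepsilon/2}\sqrt\varepsilon\,d\varepsilon=C'\,t^{-1/2}.
\]
Integrating (\ref{eq:edge}) over $I$ gives $t^{\frac12\sum_i(\nu_i-1)}\le C\,t^{(\nu-2)/2}$ for all $t\ge1$. This proves the second bound.
\end{pf}

We can now prove Theorem \ref{thm:main}.

\begin{pf}
\emph{Necessity.} Set one of the weights to zero. Proposition \ref{prop:basic}(iii) gives $q\le\min(q_1,q_2)$. When $q_1,q_2,q>1$, this means $\nu\ge\max(\nu_1,\nu_2)$. The remaining bounds, and the last assertion of the theorem, follow from Lemma \ref{lem:lower} applied to the matrices $a_i^2\Sigma_i$.

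\emph{Sufficiency.} By Proposition \ref{prop:basic} it is enough to treat $q=q^*$ and $a_1a_2\neq0$. By the same proposition, we may lower the index of either summand, by conditioning on the scalar factor in (\ref{eq:order}).

If $q^*\le1$, lower both indices to $q^*$. Then apply Theorem \ref{thm:compact} if $q^*<1$, or the stability of Gaussian vectors if $q^*=1$.

Let $q_1,q_2>1$, with proportional matrices, and say $\nu_1\ge\nu_2$. If $\nu_2\ge1$, apply Lemma \ref{lem:merge}. If $\nu_2<1\le\nu_1$, raise $\nu_2$ to $1$ and apply Lemma \ref{lem:merge}. If $\nu_1<1$, raise $\nu_2$ to $\nu_1$ and apply Lemma \ref{lem:volk}. In each case we obtain $\nu^*$ degrees of freedom.

For non-proportional matrices, Ruben's argument applies. A pair of independent variables $(\gamma_{\nu_1/2},\gamma_{\nu_2/2})$ has the law of $(\beta\gamma,(1-\beta)\gamma)$, with $\beta=\beta_{\nu_1/2,\nu_2/2}$ and $\gamma=\gamma_{(\nu_1+\nu_2)/2}$. Therefore
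\begin{equation}
a_1X_1+a_2X_2\sim\Big(\frac{a_1^2\Sigma_1}{\beta}+\frac{a_2^2\Sigma_2}{1-\beta}\Big)^{1/2}T_{\nu_1+\nu_2}.\label{eq:Ruben}
\end{equation}
\end{pf}

\section{Geometric interpretation}

In Lemma \ref{lem:lower}, $h$ is the support function of the Minkowski sum of the ellipsoids $\{x^T\Sigma_i^{-1}x\le1\}$. Likewise, $\rho$ is the support function of the image of the unit ball under $R$. The inequality $\rho\ge h$ says that this random ellipsoid contains the Minkowski sum.

For proportional matrices the sum is itself an ellipsoid, and the two bodies can coincide. Otherwise they can only touch, and Step 3 shows that this costs one degree of freedom. The loss thus comes from the shape of the sum, which suggests that it need not grow with the number of terms.

\subsection{Many summands in the plane}

For $N$ Cauchy vectors, iterating (\ref{eq:Ruben}) uses $N$ degrees of freedom. In the plane, two are enough. When $h$ is the $\ell_1$ norm, the next theorem reduces to (\ref{eq:Ruben}) with matrices of rank one; compare \cite{CKS}.

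\begin{thm}\label{thm:plane}
Let $n=2$. For every seminorm $h$ on $\mathbb{R}^2$, the function $e^{-h}$ is the characteristic function of a law in $\mathcal{M}(T_2)=\mathcal{M}(Y_{3/2})$. Consequently this class contains
\begin{enumerate}
\item[(i)] every finite sum of independent $q_i$-Gaussian vectors with $\frac53\le q_i<2$, whatever their scale matrices;
\item[(ii)] every symmetric $\alpha$-stable law with $0<\alpha\le1$.
\end{enumerate}
For any sum of Cauchy vectors whose scale matrices are not all proportional, the index $\frac32$ cannot be increased.
\end{thm}

\begin{pf}
By Proposition \ref{prop:basic}(ii), we may assume that $h$ is the support function of a centrally symmetric convex polygon. Let $v_1,\dots,v_{2m}$ be its vertices in counterclockwise order, with $m\ge2$, $v_{j+m}=-v_j$ and indices modulo $2m$. Write $[v,w]=\det(v,w)$. Define $e_j$ by $e_j^Tv_j=e_j^Tv_{j+1}=1$, and put $\ell_j=e_j^Tx$. We may assume that $[v_j,x]\ne0$ for all $j$.

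\emph{Step 1: the Fourier transform.}
For $s,t\ge0$ we have $h(se_{j-1}+te_j)=s+t$. Integration over these $2m$ cones gives
\[
f(x):=\int_{\mathbb{R}^2}e^{-h(u)-ix^Tu}du=\sum_{j=1}^{2m}\frac{[e_{j-1},e_j]}{(1+i\ell_{j-1})(1+i\ell_j)} .
\]
Set
\[
\Delta(v,w)=\frac{[v,w]}{[v,x]\,[w,x]},\qquad\Delta_j=\Delta(v_j,v_{j+1}).
\]
The function $\Delta$ is antisymmetric and even in each argument. Pl\"ucker's identity gives
\begin{equation}
\Delta(v,w)=\Delta(v,v')+\Delta(v',w).\label{eq:cocycle}
\end{equation}
We also have
\[
[e_{j-1},e_j]\,[v_j,x]=\ell_j-\ell_{j-1},\qquad [v_j,x]-[v_{j+1},x]=[v_j,v_{j+1}]\,\ell_j .
\]
The first relation is the Cauchy--Binet formula. The second is linear in $x$ and holds at $x=v_j$ and $x=v_{j+1}$. Summation by parts now yields
\[
f=\sum_{j=1}^{2m}\frac1{i[v_j,x]}\Big(\frac1{1+i\ell_{j-1}}-\frac1{1+i\ell_j}\Big)=\sum_{j=1}^{2m}\frac{\Delta_j\,\ell_j}{i(1+i\ell_j)} .
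\]
The terms $j$ and $j+m$ add up to $-2\Delta_j\ell_j^2/(1+\ell_j^2)$. Moreover $\sum_{j=1}^m\Delta_j=\Delta(v_1,-v_1)=0$. Hence
\begin{equation}
f=2\sum_{j=1}^m\frac{\Delta_j}{1+\ell_j^2}.\label{eq:f}
\end{equation}

\emph{Step 2: moving an ellipse through two vertices.}
For $1\le j<k\le m$, the nonnegative quadratic forms equal to $1$ at $v_j$ and $v_k$ are
\[
W_t(yv_j+zv_k)=y^2+z^2+2t\,yz,\qquad-1\le t\le1 .
\]
They are positive definite for $|t|<1$. For such a form $W$, put
\[
F_{jk}(W)=\sum_{l=j}^{k-1}\frac{\Delta_l}{1+\ell_l^2}-\frac{\Delta(v_j,v_k)}{1+W(x)} .
\]
If $x=yv_j+zv_k$, then $\Delta(v_j,v_k)=-1/([v_j,v_k]\,yz)$. Differentiating in $t$, we find
\begin{equation}
F_{jk}(W_t)=F_{jk}(W_{t'})+\frac2{[v_j,v_k]}\int_t^{t'}\frac{ds}{(1+W_s(x))^2},\label{eq:move}
\end{equation}
where $[v_j,v_k]>0$.

Let $\mathcal{C}$ be the cone of functions $\int(1+W(x))^{-2}\,\omega(dW)$, where $\omega$ is a positive measure on positive definite forms. We claim that
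\[
F_{jk}(W_t)\in\mathcal{C}\quad\text{whenever }W_t(v_l)\le1\text{ for all }j<l<k .
\]
The proof is by induction on $k-j$. We deform the ellipse until it meets a new vertex, as in Voronoi's algorithm for perfect forms.

If $k=j+1$, then $W_1=\ell_j^2$ and $F_{jk}(W_1)=0$. So (\ref{eq:move}) with $t'=1$ proves the claim.

If $k>j+1$, each intermediate vertex is $v_l=yv_j+zv_k$ with $y,z>0$ and $y+z>1$. Thus $W_s(v_l)$ increases with $s$ and exceeds $1$ at $s=1$. Let $t'\in[t,1)$ be the first value at which $W_{t'}(v_l)=1$ for some intermediate $l$. By (\ref{eq:cocycle}),
\[
F_{jk}(W_{t'})=F_{jl}(W_{t'})+F_{lk}(W_{t'}).
\]
The form $W_{t'}$ is nonnegative, equals $1$ at $v_j,v_l,v_k$, and is at most $1$ at the other intermediate vertices. Both terms are therefore in $\mathcal{C}$ by induction, and (\ref{eq:move}) proves the claim.

\emph{Step 3: conclusion.}
The form $\ell_m^2$ equals $1$ at $v_1$ and $v_m$, and is at most $1$ on the polygon. Since $\Delta_m=-\Delta(v_1,v_m)$, formula (\ref{eq:f}) reads $f=2F_{1m}(\ell_m^2)$. So $f\in\mathcal{C}$, and in particular $f\ge0$. By Fourier inversion, $f/(2\pi)^2$ is a probability density with characteristic function $e^{-h}$. Each $(1+W(x))^{-2}$ is a multiple of the density of a linear image of $T_2$. This proves the first assertion.

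In (i) we have $\nu_i\le1$, so each summand is a scale mixture of a Cauchy vector by (\ref{eq:order}). Given the scales $\rho_i$, the sum has characteristic function $\exp(-\sum_i\rho_i|u|_i)$, and the first assertion applies.

In (ii), the characteristic function is a pointwise limit of finite products $\prod_j\exp(-|u^T\theta_j|^\alpha)$, by the spectral representation of stable laws. Since $e^{-s^\alpha}$ is completely monotone, each product is a mixture of functions $\exp(-\sum_j\rho_j|u^T\theta_j|)$. In both cases we conclude by Proposition \ref{prop:basic}(ii). Optimality follows from Lemma \ref{lem:lower}.
\end{pf}

\subsection{Study of the matrix composition law}

Many spherical laws are stable up to a random scalar factor. Examples are the spherical $\alpha$-stable laws and, by Lemma \ref{lem:volk}, the vectors $T_\nu$ with $\nu<1$. Distinct scale matrices are much more restrictive.

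Kingman \cite[Theorem 1]{Kingman} classified the associative composition laws that are assumed to have the form (\ref{eq:VP}). In the next theorem, neither this form nor any moment is assumed. Once the form has been derived, the argument is in the spirit of his result.

\begin{thm}\label{thm:rigid}
Let $n\ge2$, let $X\in\mathbb{R}^n$ be spherical with $P(X\ne0)>0$, and let $X_1,X_2$ be independent copies of $X$. Then $A_1X_1+A_2X_2\in\mathcal{M}(X)$ for all invertible $A_1,A_2$ if and only if, up to a constant factor, $X\sim Y_1$ or $X\sim B_p$ for some real $p\ge n$.
\end{thm}

\begin{pf}
Sufficiency follows from Theorem \ref{thm:compact} and Gaussian stability.

Conversely, by Proposition \ref{prop:basic}(ii) the property extends to singular matrices. Take for $A_1,A_2$ the projections on the first two coordinate axes. If $\varphi$ is the characteristic function of a coordinate $\xi$ of $X$, then
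\[
\varphi(x)\varphi(y)=E\,\varphi\big(\sqrt{Q_{11}x^2+2Q_{12}xy+Q_{22}y^2}\big).
\]
Setting $y=0$, and then $x=0$, gives $Q_{11}=Q_{22}=1$ by Proposition \ref{prop:basic}(i). Thus $\lambda=Q_{12}$ lies in $[-1,1]$, and
\begin{equation}
\varphi(x)\varphi(y)=E\,\varphi\big(\sqrt{x^2+y^2+2\lambda xy}\big),\qquad x,y\in\mathbb{R}.\label{eq:feq}
\end{equation}

We first show that $\varphi$ is smooth. Choose $\delta>0$ and a smooth function $g$ supported in $[\delta,2\delta]$ with $\int g\varphi=1$. For $|y|<\delta/4$, integrate (\ref{eq:feq}) against $g(x)$ and substitute $x=x(r,y,\lambda)=-\lambda y+\sqrt{r^2-(1-\lambda^2)y^2}$. This gives
\[
\varphi(y)=E\int_{\delta/2}^{3\delta}\varphi(r)\,g\big(x(r,y,\lambda)\big)\,\frac{\partial x}{\partial r}\,dr .
\]
Each $y$-derivative of the integrand is bounded uniformly in $r$ and $\lambda$. So $\varphi$ is smooth near $0$. Hence $\xi$ has moments of all orders, and $\varphi$ is smooth everywhere.

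Let $\sigma^2=E\xi^2>0$ and $\kappa=E\lambda^2\in[0,1]$. Differentiating (\ref{eq:feq}) twice in $y$ at $y=0$, we get
\[
\kappa\,\varphi''(x)+(1-\kappa)\frac{\varphi'(x)}x=-\sigma^2\varphi(x),\qquad x>0 .
\]
If $\kappa=0$, then $\varphi(x)=e^{-\sigma^2x^2/2}$. Otherwise put $p=1/\kappa$. We obtain Bessel's equation, whose only solution with $\varphi(0)=1$ and $\varphi'(0)=0$ is $\Lambda_p(\sigma\sqrt p\,x)$.

It remains to check that $p\ge n$. Sphericity and the series for $\Lambda_p$ give
\[
E|X|^2=n\sigma^2,\qquad E|X|^4=\frac{n(n+2)}3\,E\xi^4=\frac{n(n+2)\,p}{p+2}\,\sigma^4 .
\]
The inequality $E|X|^4\ge(E|X|^2)^2$ is then exactly $p\ge n$.
\end{pf}

\subsection{The nonextensivity index along the Central Limit Theorem}

For power-law tails, our lemmas give the exact index at every step of a random walk.

\begin{thm}\label{thm:walk}
Let $X_i\sim\Sigma_i^{1/2}T_{\nu_i}$ be independent, and let $S_N=X_1+\dots+X_N$.
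\begin{enumerate}
\item[(i)] Suppose that all $\nu_i\ge1$ and that the $\Sigma_i$ fall into $r$ proportionality classes. Then $S_N\in\mathcal{M}(T_\nu)$ for $\nu=r+\sum_i(\nu_i-1)$. If $r\le2$, no smaller $\nu$ is possible.
\item[(ii)] Suppose that the $X_i$ are identically distributed, with $\nu>0$ degrees of freedom. Then $S_N\in\mathcal{M}(Y_q)$ if and only if
\[
q\le q_N=1+\frac{2}{n+\max\big(\nu,\ 1+N(\nu-1)\big)} .
\]
\end{enumerate}
\end{thm}

\begin{pf}
(i) Apply Lemma \ref{lem:merge} repeatedly within each class, conditioning at each step on the scalar factor. Then combine the classes by (\ref{eq:Ruben}), conditioning in the same way. The lower bound is Lemma \ref{lem:lower}.

(ii) For $\nu\ge1$, this is (i) with $r=1$. For $\nu<1$, Lemma \ref{lem:volk} gives $S_N\in\mathcal{M}(T_\nu)$. If $\nu'<\nu$, then $E|S_N|^{\nu'}$ is finite, whereas this moment is infinite for every nonzero vector in $\mathcal{M}(T_{\nu'})$.
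\end{pf}

Thus $q_N$ is constant when $\nu\le1$. When $\nu>1$, it tends to the Gaussian value $1$ at the exact rate $N(q_N-1)\to2/(\nu-1)$. This holds even for $1<\nu<2$, where the normalized sums do not have a Gaussian limit.

\section{Conclusions}

We have extended the stability formula (\ref{eq:VP}) to arbitrary scale matrices and indices, and found the optimal index for two summands in every case. For $q\le1$, no index is lost. In dimension at least two, this property characterizes the Gaussian vector and the vectors $B_p$ among all spherical laws. For $q>1$, the threshold jumps as soon as the scale matrices cease to be proportional, and for Cauchy vectors in the plane it jumps only once. With three or more non-proportional scale matrices and all $\nu_i\ge1$, Lemma \ref{lem:lower} and Theorem \ref{thm:walk} bound the threshold from both sides, but we have determined it only in the planar Cauchy case.

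\begin{thebibliography}{99}

\bibitem{Tsallis} C. Tsallis, \textit{Introduction to Nonextensive Statistical Mechanics}, Springer, New York, 2009.

\bibitem{VP} C. Vignat, A. Plastino, Geometry of the central limit theorem in the nonextensive case, arXiv:0901.4621 (2009).

\bibitem{Kingman} J.F.C. Kingman, Random walks with spherical symmetry, Acta Math. 109, 11--53 (1963).

\bibitem{MOU} J.K. Misiewicz, K. Oleszkiewicz, K. Urbanik, Classes of measures closed under mixing and convolution. Weak stability, Studia Math. 167, 195--213 (2005).

\bibitem{BJMR} M. Borowiecka-Olszewska, B.H. Jasiulis-Go{\l}dyn, J.K. Misiewicz, J. Rosi\'nski, L\'evy processes and stochastic integrals in the sense of generalized convolutions, Bernoulli 21, 2513--2551 (2015).

\bibitem{Rosler} M. R\"osler, Bessel convolutions on matrix cones, Compositio Math. 143, 749--779 (2007).

\bibitem{Ruben} H. Ruben, On the distribution of the weighted difference of two independent Student variables, J. Roy. Statist. Soc. B 22, 188--194 (1960).

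\bibitem{BV2} C. Berg, C. Vignat, On the density of the sum of two independent Student $t$-random vectors, arXiv:0906.3037 (2009).

\bibitem{BV1} C. Berg, C. Vignat, Linearization coefficients of Bessel polynomials, arXiv:math/0506458 (2005).

\bibitem{Watson} G.N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, second edition, Cambridge University Press, 1944.

\bibitem{GMO} L. Golinskii, M. Malamud, L. Oridoroga, Radial positive definite functions and Schoenberg matrices with negative eigenvalues, arXiv:1502.07179 (2015).

\bibitem{MSH} J.R. Michael, W.R. Schucany, R.W. Haas, Generating random variates using transformations with multiple roots, Amer. Statist. 30, 88--90 (1976).

\bibitem{Craig} J.W. Craig, A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations, Proc. IEEE MILCOM, 571--575 (1991).

\bibitem{CKS} S. Cambanis, R. Keener, G. Simons, On $\alpha$-symmetric multivariate distributions, J. Multivariate Anal. 13, 213--233 (1983).

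\end{thebibliography}
\end{document}
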